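\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\SetArgSty{textnormal}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Jr}{\mathcal{J}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\Run}{\texttt{Run}}
\newcommand{\QO}{Q^{O(1)}}
\newcommand{\addr}{\mathrm{addr}}
\newcommand{\nxt}{\mathrm{next}}

\title{Every Data Structure Can Be Made Resilient\\ in Linear Space with Almost Additive Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Faulty-RAM model of Finocchi and Italiano, an adversary corrupts up to $\delta$ memory words and only $O(1)$ words are safe. We show that every deterministic word-RAM data structure can be run in this model with no loss of data and no multiplicative dependence on $\delta$. If the structure occupies $S$ words and $N=S+\delta$, its resilient version is deterministic, occupies $(1+o(1))S+\delta N^{o(1)}$ words, always returns the fault-free answer, and performs an operation of cost $t$ in $(t+\delta)N^{o(1)}$ worst-case time. The time bound is optimal up to the factor $N^{o(1)}$.
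\end{abstract}

\section{Introduction}

One altered pointer can make most of a data structure unreachable. The \emph{Faulty-RAM} model \cite{FI04} was introduced to measure the cost of protection against such events. In it, an unbounded adversary may overwrite up to $\delta$ memory words at times of its choice, corruptions cannot be detected directly, and just $O(1)$ words are out of the adversary's reach.

Any data structure can be protected by keeping $2\delta+1$ copies of each word. This turns space $S$ and time $t$ into $\Theta(\delta S)$ and $\Theta(\delta t)$. Research in the model has largely been an effort to reach space $O(S)$ and time close to $t+\delta$ instead. It has proceeded one problem at a time, and each solution has made one of two concessions.
\begin{description}
\item[Weaker answers.] Resilient dictionaries \cite{B07} and priority queues \cite{JMM07} are correct only with respect to uncorrupted keys. The dynamic trees of Gual\`a, Leucci, and Ziccardi \cite{GLZ21} answer level ancestor, lowest common ancestor, and bottleneck queries in linear space and $O(\delta)$ time, but only when the relevant tree path is uncorrupted.
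\item[More safe memory.] Christiano, Demaine, and Kishore \cite{CDK11} give lossless versions of six specific structures with $\tilde O(\delta)$ additive overhead. They need $\Theta(\delta)$ safe words during an operation, and they point out that this might not be necessary.
\end{description}
This leaves open the basic question about the model. Is there a \emph{general} simulation that keeps the space linear, pays for $\delta$ only additively, and makes neither concession?

\subsection{Our results}

We answer the question affirmatively, up to a subpolynomial factor. Let $\D$ be any deterministic data structure that uses $S$ words of $\Theta(\log N)$ bits, where $N\ge S+\delta$, and let
\[
Q=2^{\Theta\left((\log N)^{2/3}(\log\log N)^{1/3}\right)}=N^{o(1)}.
\]
We construct a deterministic Faulty-RAM data structure that uses $O(1)$ safe words and gives exactly the answers of $\D$. It occupies $(1+o(1))S+\delta\QO$ words, and an operation on which $\D$ spends $t$ steps takes $(t+\delta)\QO$ time in the worst case (Theorem~\ref{thm:main}). Nothing is assumed about the access pattern of $\D$.

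Exact answers require $\Omega(\delta)$ time even for an array, and fault-free lower bounds remain valid in the presence of faults. So the theorem determines the cost of exact resilience up to $N^{o(1)}$ factors. For example, if $t=\delta=\sqrt S$, replication needs space $S^{3/2}$ and time $S$, whereas we need space $(1+o(1))S$ and time $S^{1/2+o(1)}$. The theorem also shows that, up to the same factors, the $\Theta(\delta)$ safe words of \cite{CDK11} are unnecessary.

For structures with very fast operations we derive a second bound, of $(\delta\log N)^{1+o(1)}\log N$ time per step (Corollary~\ref{cor:steps}). It gives versions of the trees of \cite{GLZ21} in which \emph{all} queries are answered correctly. These are slower than the $O(\delta)$-time originals, so the two results are incomparable on that problem.

There are two main obstacles. The first is that a value read with fewer than $\delta$ memory accesses can be forged, so the values read by $\D$ must be authenticated many at a time, although their addresses are arbitrary. We represent the memory by a low-degree polynomial and evaluate it directly on an \emph{encoding} of the addresses. A Kakeya-type bound shows that, under a fixed schedule of decoding directions, a corruption spoils few evaluations, whichever addresses are requested and however long it stays in memory.

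The second obstacle is that $\D$ is sequential: an address is unknown until the previous value has been read. We therefore execute $\D$ speculatively and verify the execution at geometrically increasing scales. Wasting $k$ steps of work then costs the adversary $k/N^{o(1)}$ corruptions. Encoding, decoding, and verification all take place in faulty memory too.

We do not know whether the factor $\QO$ can be made polylogarithmic.

\subsection{Related work}

\paragraph{Resilient data structures.} Besides the results above, resilient sorting takes $O(n\log n+\delta^2)$ time \cite{FGI09}, and the effect of a larger safe memory on sorting and priority queues is studied in \cite{DS}. General simulations are known when a faulty cell can be recognized \cite{CGI94,CGP03}. The error-correcting data structures of de Wolf \cite{dW} are static, have randomized queries, and assume a reliable decoder. To our knowledge, replication was the only general deterministic simulation for the Faulty-RAM.

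\paragraph{Fault-tolerant computation.} Spielman \cite{Spi96} showed how to compute on tensor products of Reed--Solomon codes. Anshu, Breuckmann, Golowich, Nguyen, and Vazirani \cite{ABGNV26} use many tensor factors, decoded one axis at a time, to make circuits tolerate an almost linear number of adversarial errors per time step. Our Lemma~\ref{lem:sweep} is a version of their technique. A compiler for circuits does not by itself solve our problem: a circuit for a random access has to touch the whole memory, and a tolerance of $\delta$ errors is paid for at each sequential step. Protection at many scales goes back to G\'acs \cite{Gacs86} (see \cite{CG21} for Turing machines under random noise), and redoing unverified work is standard in interactive coding \cite{Sch96}.

\paragraph{Codes.} We use the multiplicity codes of Kopparty, Saraf, and Yekhanin \cite{KSY14}, whose systematic encoding is discussed in \cite{Kop15}. Evaluating a polynomial on encoded arguments is an idea of Beaver and Feigenbaum \cite{BF90}; see \cite{CXY} for randomized decoding of many positions at once. Recovering values over an extension field from derivatives over a subfield comes from \cite{BGKM22}. Lemma~\ref{lem:kakeya} is a Kakeya maximal estimate in the spirit of \cite{EOT10}, proved by Dvir's method \cite{Dvir09}. Lemma~\ref{lem:test} is the local testability of tensor codes \cite{BS06,Vid15}. Updates are handled by the logarithmic method \cite{BS80,OvL81}, which was combined with locally decodable codes in \cite{CKO14}. We prove the variants that we need.

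\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the model and the parameters. Section~\ref{sec:static} shows how to store a static string so that few reads go wrong. Section~\ref{sec:machine} builds a parallel machine that reads and writes such strings without logical errors. Section~\ref{sec:dynamic} uses these machines to simulate $\D$ and proves the main theorem. Section~\ref{sec:trees} deals with fast operations and trees.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Faulty memory model.} Words have $w=\Theta(\log N)$ bits, enough to hold an address. The program and $O(1)$ words are safe. The adversary sees everything, and may replace the content of any other word at any moment, at most $\delta\ge1$ times in total. The values $N$, $S$, and $\delta$ are known. Arguments and answers of operations consist of $O(1)$ words and are passed in safe memory. A \emph{replicated} word is stored $2\delta+1$ times, and can be read reliably in $O(\delta)$ time by the Boyer--Moore majority algorithm \cite{BM91}. Our algorithms are deterministic, and the proofs consider one fixed execution, including all the moves of the adversary.

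\paragraph{The simulated data structure.} $\D$ has $O(1)$ registers and $S$ cells, initially zero. Any preprocessing counts as an operation. Its instructions are computable in time polynomial in $w$. The registers and the program counter form the \emph{state} $\sigma$. We may assume that each step reads the value $v$ of a cell $\addr(\sigma)$, overwrites that cell with a value depending on $(\sigma,v)$, and moves to a state $\nxt(\sigma,v)$. Once an operation is finished, further steps change nothing.

\paragraph{Notation.} Logarithms are binary. We assume that $N$ exceeds a suitable constant, since otherwise replication suffices. Let
\begin{gather*}
r=\left\lceil (\log N/\log\log N)^{1/3}\right\rceil,\qquad q=2^{r\lceil\log\log N\rceil},\qquad Q=q^r,\qquad h=Q/q^2,\\
\bar m=\lceil 2\log N/\log q\rceil,\qquad s_0=\bar m^3,\qquad s=s_0+\bar m+2.
\end{gather*}
Then $\bar m=\Theta(r^2)$, $4s\le q$, $w\le q$, $s^{\bar m}=\QO$, and $\log N/\log h=O(r)$. Exponents hidden in $\QO$ never depend on $N$, $S$, or $\delta$. We write $\F$ for the field with $Q$ elements, which contains $\F_q$.

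For a multi-index $b$, let $|b|$ be the sum of its entries. The Hasse derivatives $f^{(b)}$ of a polynomial $f$, of order $|b|$, are defined by $f(X+Z)=\sum_b f^{(b)}(X)Z^b$. The \emph{individual degree} of $f$ is its largest degree in one variable. We use the following case of the Schwartz--Zippel lemma with multiplicities \cite{DKSS13}: a polynomial over $\F_q$ of total degree less than $qs$ is determined by its derivatives of order less than $s$ at the points with coordinates in $\F_q$.

\paragraph{Tasks.} We call the part of our algorithm that lives in safe memory the \emph{controller}. It delegates work to \emph{tasks}. A task is an ordinary RAM routine with $O(1)$ words of arguments, a time limit of $\QO$, and a scratch area of $\QO$ faulty words, which it initializes itself. It may read all the allocated memory. The controller stops it if it exceeds its time limit or attempts an illegal access, such as a write outside the scratch area. Afterwards the controller copies a prescribed part of the scratch area to a prescribed destination.

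A task is \emph{hit} if its scratch area is corrupted between its start and the end of this copy. A corruption hits at most one task, and a hit task can spoil only its own destination. Each task rebuilds the arithmetic tables of $\F$ by brute force.

\section{Warming Up: Reading a Static String}\label{sec:static}

\paragraph{Description of the data structure.} Let $2\le m\le\bar m$. A \emph{table of order $m$} stores a string of
$\ell_m=q^m\binom{s_0+m}{m}\log q$ bits, and $\ell_m$ is its \emph{capacity}. We regard the string as a family of elements $y(P,a)\in\F_q$, indexed by $P\in\F_q^m$ and by multi-indices $a$ with $|a|\le s_0$. The next lemma associates a polynomial $f$ with $y$. The table lists $f^{(b)}(P)$ for all $P\in\F_q^m$ and $|b|<s$, with the bits packed into consecutive words. Its length is
\[
\ell_m\prod_{i=1}^m\frac{s-1+i}{s_0+i}\le \ell_m\Bigl(1+\frac{\bar m+1}{s_0}\Bigr)^{\bar m}=(1+o(1))\,\ell_m .
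\]
We have $\ell_2\le Q$, $\ell_{m+1}\le q^2\ell_m$, and $\ell_{\bar m}\ge N^2$. A string of at most $N^2$ bits is padded with zeros and stored in a table of the least sufficient order.

\begin{lemma}\label{lem:encode}
There is a linear map $y\mapsto f\in\F_q[X_1,\dots,X_m]$ such that $\deg f<q(s-2)$ and $f^{(a)}(P)=y(P,a)$ whenever $|a|\le s_0$. A PRAM with $q^m$ processors, each owning $\QO$ bits, computes the table from $y$ in time $\QO$.
\end{lemma}
\begin{proof}
For $x\in\F_q$ and $i\ge0$, let $\varphi_{x,i}$ be the univariate polynomial of degree less than $q(i+1)$ whose derivatives of order at most $i$ vanish on $\F_q$, except that $\varphi_{x,i}^{(i)}(x)=1$. Put $\Phi_{P,a}=\prod_\nu\varphi_{P_\nu,a_\nu}(X_\nu)$. Its degree is less than $q(|a|+m)\le q(s-2)$, and
\begin{equation}\label{eq:kron}
\Phi_{P,a}^{(b)}(P')=\prod_{\nu=1}^m\varphi^{(b_\nu)}_{P_\nu,a_\nu}(P'_\nu).
\end{equation}
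This is zero if $b_\nu<a_\nu$ for some $\nu$. If $b=a$, it is $1$ for $P'=P$ and $0$ otherwise.

Start from $f=0$ and scan the indices $a$ by nondecreasing $|a|$. For each one, add $\sum_P(y(P,a)-f^{(a)}(P))\Phi_{P,a}$ to $f$. This gives $f^{(a)}$ the required values and does not disturb the indices scanned earlier.

Only the table of $f$ has to be maintained. By \eqref{eq:kron}, the change of the array $f^{(b)}$ is a Kronecker product of $m$ matrices of size $q\times q$ applied to the array of coefficients. It can be applied one axis at a time, and there are at most $s^{2m}=\QO$ pairs $(a,b)$.
\end{proof}

\paragraph{The probe operation.} An \emph{error} of a table is a bit that differs from its intended value at some moment of the table's life. We shall decode along lines. The key point is that most directions work for \emph{all} lines at once.

\begin{lemma}\label{lem:kakeya}
Let $Z\subseteq\F_q^m$. Call $u\in\F_q^{m-1}$ \emph{heavy} if some line with direction $(1,u)$ contains more than $q/s$ points of $Z$. At most $|Z|(sm)^{m-1}$ vectors are heavy.
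\end{lemma}
\begin{proof}
Let $U$ be the set of heavy vectors, $\gamma=\lfloor q/(sm)\rfloor+1$, and $d=(m-1)(\gamma-1)\le q/s$. Fix $G\subseteq\F_q$ of size $\gamma$. By averaging, some translate of $G^{m-1}$ contains a set $U_0\subseteq U$ with $|U_0|\ge|U|(\gamma/q)^{m-1}\ge|U|/(sm)^{m-1}$. Interpolating on this grid and homogenizing, we obtain for each $u\in U_0$ a homogeneous polynomial $p_u$ of degree $d$ in $m$ variables, with $p_u(1,u)=1$ and $p_u(1,u')=0$ for all other $u'\in U_0$.

Suppose that $|U_0|>|Z|$. Then a nontrivial combination $p=\sum_u c_up_u$ vanishes on $Z$. Take $u$ with $c_u\ne0$ and a line $P+T(1,u)$ witnessing that $u$ is heavy. The restriction of $p$ to this line has degree at most $d$ and more than $d$ roots, so it is zero. But its coefficient of $T^d$ is $p(1,u)=c_u$, a contradiction.
\end{proof}

Fix an additive subgroup $W$ of $\F_q$ with $2s\le|W|<4s$. A \emph{route} is a coset of $W^{m-1}$ in $\F_q^{m-1}$. The number of routes $\Gamma=(q/|W|)^{m-1}$ is a power of two, and $\Gamma\ge\ell_m/\QO$. Let $Z$ be the set of points whose table entries contain an error. A route is \emph{blocked} if it contains a heavy vector.

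\begin{lemma}\label{lem:probe}
There is a task, called a \emph{probe}, that takes a table, a route, an index $a$ with $|a|\le s_0$, and a point $z\in\F^m$ over the large field. It returns $f^{(a)}(z)$, unless it is hit or the route is blocked.
\end{lemma}
\begin{proof}
\emph{Lines.} Let $P\in\F_q^m$ and let $u$ be in the route. We first recover $g(T)=f(P+T(1,u))$ by Berlekamp--Welch decoding. The entries on the line give the derivatives of $g$ of order less than $s$ at every $x\in\F_q$, and these are wrong for at most $q/s$ values of $x$. Let $\tilde g$ interpolate the data read. Solve the linear system
\[
K\equiv L\tilde g \pmod{(T^q-T)^s},\qquad \deg L\le q,\quad \deg K<q(s-1),
\]
with $L\neq0$. A solution exists: take $L=\prod(T-x)^s$ over the wrong values $x$, and $K=Lg$. For any solution, $K-Lg$ has degree less than $q(s-1)$ and at least $s(q-q/s)$ roots counted with multiplicity. Hence $g=K/L$.

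\emph{Derivatives.} The coefficient of $T^i$ in $g$ is $\sum_{|b|=i}f^{(b)}(P)(1,u)^b$. As a polynomial in $u$, it has degree at most $i$, and its coefficients are the values $f^{(b)}(P)$ with $|b|=i$. The route is a grid of side at least $2s$. By interpolation over it we obtain all derivatives of $f$ at $P$ of order less than $2s$.

\emph{Extension points.} Let $\omega_1,\dots,\omega_r$ be a basis of $\F$ over $\F_q$, and write $z=\sum_\nu\omega_\nu z_\nu$ with $z_\nu\in\F_q^m$. The polynomial $G(Y_1,\dots,Y_r)=f^{(a)}(\sum_\nu Y_\nu z_\nu)$ has coefficients in $\F_q$ and degree less than $qs$. Its derivatives of order less than $s$ at $Y\in\F_q^r$ follow by substitution from those of $f$ of order less than $2s$ at $\sum_\nu Y_\nu z_\nu$. We compute them at all $q^r$ points, solve a linear system for $G$, and return $G(\omega_1,\dots,\omega_r)=f^{(a)}(z)$.

The time is polynomial in $(4s)^m$ and $(qs)^r$, hence $\QO$.
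\end{proof}

The controller keeps a \emph{probe counter}, modulo a power of two that is at least every $\Gamma$. It increments the counter at each probe, and uses the route whose number is the counter modulo $\Gamma$. A probe is \emph{blocked} if its route is.

\begin{lemma}\label{lem:count}
Consider a table with capacity $\ell$ and $e$ errors. Among $p$ consecutive probes, at most $e(1+p/\ell)\QO$ are blocked probes to this table.
\end{lemma}
\begin{proof}
Routes are disjoint, so by Lemma~\ref{lem:kakeya} at most $e\QO$ of them are blocked. Each is used at most $\lceil p/\Gamma\rceil$ times.
\end{proof}

\section{Protected Parallel Machines}\label{sec:machine}

\subsection{Description of the machines}

For each $j\ge0$ with $h^j\le N^2$ we implement a machine $\M_j$. Throughout this section let
\[
\mu=j+6,\qquad B=h^j,\qquad E=2\cdot8^\mu QB,\qquad E^*=5\mu^2\,32^\mu Q^3E.
\]
Since $\mu=O(r)$, we have $Q^\mu=Bq^{2j}Q^6=B\QO$ and $\mu h\le Q/2$. Also,
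\begin{equation}\label{eq:room}
E^*<(Q/8)^\mu.
\end{equation}
Indeed, \eqref{eq:room} is equivalent to $10\mu^2\,2048^\mu<Q^2q^{2j}$, and the right side is at least $q^{2\mu}$.

The machine has $h^\mu$ processors. Each knows its index and owns $\QO$ bits. The controller drives it through \emph{rounds} of four kinds.
\begin{enumerate}
\item[(R1)] All processors run the same local computation, of time $\QO$.
\item[(R2)] Each processor reads a bit of its choice from a processor of its choice.
\item[(R3)] Each processor reads a bit of its choice from the string stored in a table named by the controller.
\item[(R4)] The controller sends a bit to all processors, or fetches one from processor $0$.
\end{enumerate}
In addition, $\M_j$ can \emph{export} a string of at most $\min\{O(wB),N^2\}$ bits, held by its processors, to a new table. If $j\ge1$, it can also \emph{import} one bit from each processor of $\M_{j-1}$ into its own processor with the same index.

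Whenever the machine is started, its previous contents are discarded. It is \emph{healthy} as long as the number of corruptions since its start, plus the number of its own blocked probes since then, is less than $B$.

Fix $H\subseteq\F$ of size $h$, and index the processors by $H^\mu$, with the last coordinate most significant. Let $\Code_\mu$ be the set of value tables on $\F^\mu$ of polynomials with individual degree less than $h$. The \emph{encoding} of a vector $x\colon H^\mu\to\F$ is its unique extension in $\Code_\mu$. A \emph{register} is an array of $Q^\mu$ words meant to hold an encoding. The low $\log Q$ bits of each word are read as an element of $\F$. An error of a register is a cell that differs from its intended value at some moment. Bit $i$ of all the processors is kept in one register.

\subsection{The sweep and the plane test}

A \emph{sweep} takes an array $Y_0$ indexed by $\F^\mu$ and matrices $A_1,\dots,A_\mu\in\F^{H\times H}$. It computes arrays $Y_1,\dots,Y_\mu$, the last of which is the output. To compute $Y_i$, it runs one task for each line parallel to axis $i$. The task reads the line from $Y_{i-1}$ and decodes it to a polynomial of degree at most $Q/2$, which succeeds if fewer than $Q/4$ cells are wrong. It then evaluates this polynomial on $H$, multiplies the result by $A_i$, interpolates with degree less than $h$, and outputs the $Q$ values of the interpolant.

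\begin{lemma}\label{lem:sweep}
Suppose that the values read from $Y_0$ differ in at most $E^*$ cells from those of a polynomial $p$ of individual degree at most $Q/2$. If $\alpha$ corruptions occur during the sweep, then at its end the output differs from the encoding of $(A_1\otimes\dots\otimes A_\mu)\,p|_{H^\mu}$ in at most $8^\mu Q\alpha$ cells.
\end{lemma}
\begin{proof}
In a fault-free sweep on the values of $p$, stage $i$ applies a fixed linear map along axis $i$. So all individual degrees stay at most $Q/2$, and the output is the stated encoding. We compare the real sweep with this one.

Let $O_0$ be the set of wrong cells of $Y_0$, and let $N_0=\emptyset$. Let $O_i$ be the union of the lines parallel to axis $i$ that contain at least $Q/8$ points of $O_{i-1}$. Define $N_i$ from $N_{i-1}$ in the same way, but also include each such line whose task is hit or which has a corrupted cell in $Y_i$. By induction, the wrong cells of $Y_i$ lie in $O_i\cup N_i$.

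We have $|N_i|\le8|N_{i-1}|+Q\alpha_i$ with $\sum_i\alpha_i\le\alpha$, so $|N_\mu|\le8^\mu Q\alpha$. Next, let $b_i$ be the number of distinct suffixes $(x_{i+1},\dots,x_\mu)$ of points of $O_i$. Each of them extends to at least $Q/8$ suffixes $(x_i,\dots,x_\mu)$ of points of $O_{i-1}$. Hence $b_i\le b_{i-1}/(Q/8)$. As $b_0\le E^*$, inequality \eqref{eq:room} gives $b_\mu<1$, that is, $O_\mu=\emptyset$.
\end{proof}

A machine that is not healthy may leave a register far from every encoding. Imports must recognize this. A \emph{plane} is obtained by fixing all but two coordinates. It is \emph{bad} for an array $Y$ if the restriction of $Y$ to it is not in $\Code_2$.

\begin{lemma}\label{lem:test}
Let $\mu\ge2$ be any integer with $\mu h\le Q/2$. An array $Y$ on $\F^\mu$ with $b$ bad planes differs from some member of $\Code_\mu$ in at most $32^{\mu-2}Q^2b$ cells.
\end{lemma}
\begin{proof}
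The case $\mu=2$ is trivial, so let $\mu\ge3$. For $i=1,2,3$, \emph{family $i$} consists of the $Q$ hyperplanes on which $x_i$ is constant. For each such hyperplane $\pi$, let $c_\pi\in\Code_{\mu-1}$ be closest to $Y|_\pi$. Put $\varepsilon=32^{\mu-3}Q^2b/Q^\mu$. By induction, the distances within each family add up to at most $\varepsilon Q^\mu$. We must show that $Y$ is within $32\varepsilon Q^\mu$ of $\Code_\mu$, so we may assume $\varepsilon<1/32$.

Two hyperplanes $\pi,\pi'$ of different families \emph{clash} if $c_\pi$ and $c_{\pi'}$ differ on $\pi\cap\pi'$. Their total degrees are at most $Q/2$, so they then differ on at least half of $\pi\cap\pi'$. At each such point one of them differs from $Y$. Thus any two families have at most $4\varepsilon Q^2$ clashing pairs. Discard every member of family $1$ or $2$ that clashes with at least $Q/4$ members of family $3$. Each family loses at most $16\varepsilon Q<Q/2$ members.

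Suppose that $\pi$ in family $1$ clashes with $\pi'$ in family $2$. Then $c_\pi$ and $c_{\pi'}$ differ on $\pi\cap\pi'\cap\pi''$ for at least $Q/2$ members $\pi''$ of family $3$. Each of these clashes with $\pi$ or $\pi'$, so one of the two was discarded. Hence the surviving members of families $1$ and $2$ do not clash.

Interpolate $c\in\Code_\mu$ from the $c_\pi$ of $h$ survivors of family $1$. For a survivor $\pi'$ of family $2$, the arrays $c$ and $c_{\pi'}$ agree for $h$ values of $x_1$, hence on all of $\pi'$. For every survivor $\pi$ of family $1$, the arrays $c$ and $c_\pi$ now agree for at least $h$ values of $x_2$, hence on all of $\pi$. So $Y$ and $c$ differ in at most $(\varepsilon+16\varepsilon)Q^\mu$ cells.
\end{proof}

\subsection{Analysis of the machines}

\begin{lemma}\label{lem:machine}
Whatever the adversary does, each round, export, or import of $\M_j$ takes $B\QO$ time and $O(1)$ safe words. It writes only to the exported table and to a fixed workspace of $B\QO$ words. Moreover, the following hold while $\M_j$ is healthy.
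\begin{enumerate}
\item[(i)] Every round is executed correctly.
\item[(ii)] An exported table has at most $\alpha\QO$ errors, where $\alpha$ is the number of corruptions from the start of the export to the end of the table's life.
\item[(iii)] An import gives \emph{some} bit to each processor, and the machine continues correctly from these bits. They are the right bits if $\M_{j-1}$ wrote the source register while healthy and after the start of $\M_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain the invariant that each register has at most $8^\mu QB$ errors when it is written. It then has at most $E$ errors while the machine is healthy. A constant register is written directly by the controller.

\emph{Instructions.} All other work is done by \emph{instructions}. An instruction takes at most $\bar m$ registers, encoding vectors $x_1,x_2,\dots$, and a polynomial $g$ of degree less than $qs$. It computes the encoding of $(A_1\otimes\dots\otimes A_\mu)\,g(x_1,x_2,\dots)$, where $g$ acts entrywise. Here $g$ is either explicit or is a derivative $f^{(a)}$ of the polynomial of a table. The explicit polynomials and matrices used below have $O(1)$-word descriptions, and operands are first moved to consecutive locations by identity instructions.

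For each point of $\F^\mu$, a task applies $g$ to the operands' cells at that point and writes the result to $Y_0$. If $g=f^{(a)}$, this task is a probe. Then we sweep. The intended content of $Y_0$ has individual degree at most $qsh\le Q/2$. By Lemma~\ref{lem:probe}, at most $\bar mE+B\le E^*$ cells of $Y_0$ are wrong. So Lemma~\ref{lem:sweep} applies and the invariant is preserved.

\emph{Rounds.} The polynomials $xy$, $x+y$, and $1+x$ give Boolean gates. For (R1), we evaluate the tableau circuit of a Turing machine, whose $\QO$ gates the controller enumerates with $O(1)$ counters. Diagonal matrices applied to the all-ones vector produce the bits of the processor indices.

With one permutation matrix $A_i$, all processors exchange data along one dimension of the Boolean hypercube on their indices. On a hypercube with $p$ nodes, arbitrary concurrent reads take $O(\log^2p)$ exchange steps by bitonic sorting \cite{NS81}. Doing this for each local bit position gives (R2).

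For (R3), each processor computes the pair $(P,a)$ that contains its bit. The coordinates of $P$ are assembled in $m$ registers, as linear combinations of bits. For each of the $\QO$ indices $a'$, an instruction with $g=f^{(a')}$ gives every processor $y(P,a')$. The bits of this element are extracted by polynomials $\mathrm{Tr}_{\F_q/\F_2}(\xi x)$, of degree $q/2$. Each processor keeps the bit it wants.

For (R4), a bit is sent by writing a constant register. To fetch a bit, we use matrices that copy entry $0$ to all entries. The encoding of the result is a constant array. Since $E<Q^\mu/2$, the controller finds its value by majority.

\emph{Exports.} The processors compute the table by Lemma~\ref{lem:encode}, and arrange its bits in $\QO$ registers. For each register in turn, we apply the identity instruction, and the controller then packs the cells indexed by $H^\mu$ into the table. By Lemma~\ref{lem:sweep}, the errors copied are at most $\QO$ times the number of corruptions during this refresh and copy. A corruption of the table itself adds at most $w$ errors.

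\emph{Imports.} The controller reads each cell $x\in\F^{\mu-1}$ of the source register once, and writes its value to the $Q$ cells $(x,\cdot)$ of an array $Y$. One task per plane tests whether that plane is bad, and the controller counts the positive reports. If there are more than $\theta=2\mu^2QE$, the result is the zero register. Otherwise we sweep $Y$ with identity matrices. We then raise the result to the power $Q-1$ by $O(\log Q)$ multiplications, which turns every entry into a bit and fixes $0$ and $1$.

Suppose that the count is at most $\theta$. A plane that was bad in $Y$ as written goes unreported only if it contains a corrupted cell or its task is hit. There are at most $\mu^2B\le\theta$ such planes, so $Y$ had at most $2\theta$ bad planes. By Lemma~\ref{lem:test}, the values read by the sweep differ from a member of $\Code_\mu$ in at most $32^\mu Q^2\cdot2\theta+B\le E^*$ cells. Thus the result is a valid register for some vector.

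Now suppose that the source was written as in (iii). It has at most $E$ errors, so $Y$ differs from the replicated encoding, which lies in $\Code_\mu$, in at most $QE+B\le2QE$ cells. A cell lies in at most $\mu^2/2$ planes, so the count is at most $\mu^2QE+B\le\theta$. As $2QE\le E^*$, the sweep returns the right vector.

Finally, each round, export, or import consists of $Q^\mu\QO$ tasks and copies. Their number and their destinations are governed by counters in safe memory, which gives the unconditional claims.
\end{proof}

\section{Simulating Dynamic Data Structures}\label{sec:dynamic}

\subsection{Description of the data structure}

The memory of $\D$ is divided into \emph{pages} of $M$ words, where $M$ is chosen later. Each page is stored in a table. Recent writes are kept in journals. The \emph{journal} of a sequence of steps lists each address written, with the last value written to it, in order of address. Real entries carry a flag bit, and the list is padded at the front with all-zero entries to a prescribed length. A journal is also stored in a table. By linearity, an all-zero table represents a zero page or an empty journal.

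A \emph{view} $\V$ is a list of journals followed by all the pages. It represents the memory in which a cell has the value given by the first journal that mentions it, or by its page if no journal does. Let $V$ be an upper bound on the number of tables in any view. All processors of a machine can look up one address each in $V\QO$ rounds: they go through the tables one at a time, and use binary search in the journals.

A \emph{transcript from $\sigma$ on $\V$} is the list of the pairs $(\sigma_i,v_i)$ of states and values read in some number of consecutive steps of $\D$, started in state $\sigma$ on the memory represented by $\V$. There is exactly one transcript of each length. A machine holding a list, with one pair per processor, can decide in $V\QO$ rounds whether it is a transcript:
\begin{itemize}
\item Check that $\sigma_0=\sigma$, that $\sigma_{i+1}=\nxt(\sigma_i,v_i)$, and that all addresses are in range.
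\item Sort the pairs by $(\addr(\sigma_i),i)$. If a pair follows one with the same address, check that it reads the value which that one wrote. Otherwise, check that it reads the value in $\V$.
\end{itemize}
The same sorting produces the journal of a transcript.

\subsection{The \texttt{Run} operation}

Algorithm~\ref{alg:run} tries to compute the transcript of length $h^j$, and leaves it in $\M_j$. The lists $\Pi$ and $\Pi'$, their lengths, and the test in the last line are all handled inside $\M_j$.

\begin{algorithm}[t]
\caption{$\Run_j(\sigma,\V)$}\label{alg:run}
Start $\M_j$ and send it $\sigma$\;
\If{$j=0$}{Look up the value $v$ of $\addr(\sigma)$ in $\V$; set $\Pi\gets((\sigma,v))$; \Return\;}
$\Pi\gets$ the empty list\;
\For{$3h$ times}{
Export the journal $\Jr$ of $\Pi$, padded to $h^j$ entries\;
Fetch the state $\sigma'$ reached from $\sigma$ after $\Pi$\;
$\Run_{j-1}(\sigma',\ \Jr\text{ followed by }\V)$\;
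Import a list $\Pi'$ of $h^{j-1}$ pairs from $\M_{j-1}$\;
\lIf{$|\Pi|<h^j$ and $\Pi\Pi'$ is a transcript from $\sigma$ on $\V$}{$\Pi\gets\Pi\Pi'$}
}
\end{algorithm}

Each level of the recursion has its own workspace and its own location for $\Jr$, both at fixed addresses. The state $\sigma$ is handed to $\M_j$ immediately, so a suspended call needs only its loop counter in safe memory. These counters take $O(r\log h)=O(\log N)$ bits in total. Hence the whole recursion needs $O(1)$ safe words. All levels share one probe counter.

Regardless of the corruptions, the running time satisfies $T_0\le V\QO$ and $T_j\le3h(T_{j-1}+h^jV\QO)$. Since $3^j=\QO$, we get
\begin{equation}\label{eq:time}
T_j\le h^jV\QO.
\end{equation}
This also bounds the number of probes.

\begin{lemma}\label{lem:run}
There is $R=V\QO$, $R\ge1$, with the following property. Suppose that, during a call $\Run_j(\sigma,\V)$ and its recursive calls, there are $\alpha$ corruptions and $\beta$ blocked probes to the tables of $\V$. If $R\alpha+\beta<h^j$, then $\M_j$ is healthy throughout the call, and at the end $\Pi$ is the transcript of length $h^j$ from $\sigma$ on $\V$.
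\end{lemma}
\begin{proof}
The machine $\M_j$ itself probes only tables of $\V$, and $\alpha+\beta<h^j$. So it is healthy. This settles the case $j=0$, and we proceed by induction.

Recursive calls never write to the workspace of $\M_j$. By Lemma~\ref{lem:machine}(i) and (iii), the test in the last line is evaluated correctly, whatever they do. Hence $\Pi$ is always a transcript, and each recursive call receives the true state and a view of the true memory after $\Pi$.

Let $\alpha_i$ be the number of corruptions in iteration $i$. Let $\beta_i$ be the number of blocked probes to $\V$ in that iteration, and $\beta'_i$ the number of blocked probes to its journal $\Jr$. This journal lives for one iteration, so it has at most $\alpha_i\QO$ errors by Lemma~\ref{lem:machine}(ii). Its capacity is at least $h^j$. By Lemma~\ref{lem:count} and \eqref{eq:time}, $\beta'_i\le\alpha_iV\QO$. We choose $R$ so that this reads $\beta_i'\le R\alpha_i$; the choice does not depend on $j$. Then
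\[
\sum_{i=1}^{3h}(R\alpha_i+\beta_i+\beta'_i)\le2R\alpha+\beta<2h^j.
\]
So fewer than $2h$ terms are as large as $h^{j-1}$. In each of the other iterations the recursive call is correct by induction, and its output is imported correctly by Lemma~\ref{lem:machine}(iii). Such an iteration extends $\Pi$ by $h^{j-1}$ steps, unless $\Pi$ is already complete. There are at least $h$ of them.
\end{proof}

\subsection{Analysis of the data structure}

The top level executes $\D$ in \emph{chunks} of $k=h^{j^*}$ steps. Here $k$ is the least power of $h$ exceeding $\delta V^2Q^{c}$, for a sufficiently large constant $c$. Call a table \emph{sound} if it is either an initial all-zero table or was exported by a healthy machine. By Lemma~\ref{lem:machine}(ii), a sound table has at most $\delta\QO$ errors.

\begin{lemma}\label{lem:chunk}
Let $\V$ consist of sound tables of capacity at least $k$, and let $\sigma$ be in safe memory. In time $kV\QO$ we can put the state reached after $k$ steps in safe memory, and store the journal of these steps in a sound table.
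\end{lemma}
\begin{proof}
Call $\Run_{j^*}(\sigma,\V)$. By Lemma~\ref{lem:count} and \eqref{eq:time}, each table of $\V$ receives at most $\delta V\QO$ blocked probes. So $R\delta+\beta\le\delta V^2\QO<k$, and Lemma~\ref{lem:run} applies. Then export the journal and fetch the final state. This needs no probes, so $\M_{j^*}$ stays healthy.
\end{proof}

It remains to keep the view short. Assume that $k\le M$, and let $I$ be the largest integer with $2^Ik\le M$. Number the chunks from $0$, and say that the \emph{time} is $\tau$ when $\tau$ chunks have been completed. For $0\le i\le I$, let $\Jr(i,x)$ be the journal of the chunks in $[x2^i,(x+1)2^i)$, padded to $2^ik$ entries. It is empty for $x<0$. With $u_i=\lfloor\tau/2^i\rfloor$, the view used for chunk $\tau$ is
\begin{equation}\label{eq:view}
\Jr(0,\tau-1),\ \Jr(0,u_0-2),\ \Jr(0,u_0-3),\ \dots,\ \Jr(I,u_I-2),\ \Jr(I,u_I-3),\ \text{the pages}.
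\end{equation}
Lemma~\ref{lem:chunk} produces $\Jr(0,\tau)$. The other tables are produced by $I+1$ background \emph{jobs}, each of which is advanced a little after every chunk.
\begin{description}
\item[Merging.] For $1\le i\le I$, a job builds $\Jr(i,x)$ during the $2^{i-1}$ chunks with $u_{i-1}=2x+3$. It reads $\Jr(i-1,2x)$ and $\Jr(i-1,2x+1)$, which are in \eqref{eq:view} throughout this period. It sorts their entries, keeps the latest one for each address, and exports the result. The journal is ready at time $(x+2)2^i$, when it first appears in \eqref{eq:view}.
\item[Updating the pages.] During the $2^I$ chunks with $u_I=u$, a job applies $\Jr(I,u-2)$ to the pages, one page at a time. It reads the page, searches the journal for each of its addresses, and exports the new page. This replaces the old page before the next page is started.
\end{description}
Each job has a private machine $\M_j$, with $j$ minimal such that $h^j\ge2^ik$ for merging, or $h^j\ge M$ for pages. The machine is restarted for each new table. Each job also has its own probe counter and scratch area. The $O(1)$ safe words of a suspended job are stored by replication.

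The controller can locate every table of a view using $O(1)$ safe words. The journal $\Jr(i,x)$ occupies slot $x\bmod4$ of level $i$, so it suffices to know $\tau\bmod2^{I+2}$. The $J=\lceil S/M\rceil$ pages lie in order on a cycle of $J+1$ slots. A new page is written to the free slot, which precedes its old version. So it suffices to know the position of page $0$ and the number of the page being updated.

\begin{lemma}\label{lem:view}
At every time $\tau$, the view \eqref{eq:view} consists of sound tables and represents the memory of $\D$ after $\tau$ chunks. The jobs need $kJ\QO$ time per chunk.
\end{lemma}
\begin{proof}
We use induction on time. To produce one table, a job makes $h^j\QO$ probes to two sound tables, each of capacity at least $h^j/(2h)$. By Lemma~\ref{lem:count}, at most $\delta\QO$ of these probes are blocked. Since $h^j\ge k$ and $c$ is large, the machine is healthy. So the new table is sound and has the intended content. For $\Jr(0,\tau)$ this follows from Lemma~\ref{lem:chunk}.

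The two journals of level $i$ cover the chunks in $[(u_i-3)2^i,(u_i-1)2^i)$. As $u_i-1\le2u_{i+1}\le u_i$, the interval of level $i+1$ ends at $(u_i-3)2^i$ or at $(u_i-2)2^i$. Thus each prefix of the list of journals covers an interval ending at $\tau$. The first journal that mentions an address therefore holds its latest value.

Together the journals cover $[(u_I-3)2^I,\tau)$. Each page holds its contents as of time $(u_I-2)2^I$ or $(u_I-1)2^I$, where the memory is zero at negative times. So the page is right about every address that no journal mentions.

A merge takes $2^ik\QO$ time and is spread over $2^{i-1}$ chunks. Updating all pages takes $JM\QO$ time and is spread over $2^I>M/(2k)$ chunks. Suspending and resuming the jobs costs $O(\delta\log N)$ per chunk.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\D$ be a deterministic word-RAM data structure using $S$ words of $\Theta(\log N)$ bits, where $N\ge S+\delta$. There is a deterministic Faulty-RAM data structure with $O(1)$ safe words that returns the same answers as $\D$ under any $\delta$ corruptions. It occupies $(1+o(1))S+\delta\QO$ words and is initialized in time linear in its size. It performs an operation that takes $t$ steps in $\D$ in worst-case time $(t+\delta)\QO$. Here $\QO=2^{O((\log N)^{2/3}(\log\log N)^{1/3})}$.
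\end{theorem}
\begin{proof}
We first fix the parameters. Provided that $k\le M$, all machines, journals, scratch areas, and replicated words occupy at most $MQ^{c_1}$ words. The constant $c_1$ does not depend on the number of tables in a view, since these are consulted one at a time. Set $V=Q^{c_1+3}$, which determines $k=\delta\QO$. Increase $S$, if necessary, to $kQ^{c_1+2}$. This accounts for the term $\delta\QO$ in the space bound, and keeps $S\le N^{1+o(1)}$.

Let $M$ be the largest number of the form $\lfloor\ell_m/w\rfloor$ that is at most $S/Q^{c_1+1}$. Consecutive capacities differ by a factor of at most $q^2$, so $M\ge S/Q^{c_1+2}\ge k$ and $J\le Q^{c_1+2}$. Every view, including those formed inside $\Run$, has $J+O(\log N)\le V$ tables, as required.

The page slots occupy $(J+1)(1+o(1))M=(1+o(1))S$ words. Everything else occupies at most $MQ^{c_1}\le S/Q$ words. To initialize the structure, we fill the page and journal slots with zeros and write the initial states of the jobs.

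Between chunks, the state of $\D$ is in safe memory. To perform an operation, the controller puts the arguments in this state and executes chunks until the state shows that the operation is finished. It then reads off the answer, which is correct by Lemmas~\ref{lem:chunk} and~\ref{lem:view}. There are $\lceil t/k\rceil$ chunks, each taking $k\QO$ time including the jobs. The total is $(t+k)\QO=(t+\delta)\QO$.
\end{proof}

The additive $\delta$ is necessary, by a standard argument. Take an array with more words than the safe memory. Two fault-free sequences of writes leave the same safe contents and different values at some index $i$. Suppose that reading index $i$ after the second sequence accesses at most $\delta$ cells. After the first sequence, the adversary can give these cells their contents from the second one, and force a wrong answer.

\section{Handling Fast Operations and Tree Queries}\label{sec:trees}

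When $t$ is small there is little to gain from batching. It is then better to apply Theorem~\ref{thm:main} to small blocks, so that the subpolynomial factor depends on $\delta\log N$ rather than on $N$.

\begin{corollary}\label{cor:steps}
In the setting of Theorem~\ref{thm:main}, $\D$ can also be simulated exactly, with $O(1)$ safe words, in $O(S)+(\delta\log N)^{1+o(1)}$ space and $(\delta\log N)^{1+o(1)}\log N$ worst-case time per step.
\end{corollary}
\begin{proof}
Let $\delta'=\delta w$ and $N'=\delta'^2$. Divide each word into \emph{short words} of $w'=\Theta(\log N')$ bits. As $w'=O(w)$, we may assume $w'\le w$ at a constant-factor cost. The adversary corrupts at most $\delta'$ short words.

Apply Theorem~\ref{thm:main}, with parameters $\delta'$ and $N'$, to a plain array of $S'$ short words. Choose $S'=\delta'^{1+o(1)}$, with $S'\ge\delta'$, so large that the resilient array occupies $O(S')$ short words. One instance holds a block of $\Theta(S'w'/w)=\Omega(\delta)$ cells of $\D$, in space proportional to the block. We keep one instance for each block and replicate its $O(1)$ safe words, which keeps the space linear.

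The state of $\D$ stays in safe memory. To access a cell, we load the safe words of its instance, perform $O(w)$ array operations of time $\delta'^{1+o(1)}$ each, and store the safe words again.
\end{proof}

In the fault-free RAM, a rooted tree can be maintained in linear space with constant worst-case time for leaf insertions, level ancestor and bottleneck queries \cite{AH00}, and lowest common ancestor queries \cite{CH05}. Apply Corollary~\ref{cor:steps} to these structures, for trees of up to $n\ge\delta$ vertices. We obtain all these operations in $O(n)+(\delta\log n)^{1+o(1)}$ space and $(\delta\log n)^{1+o(1)}\log n$ worst-case time. Every answer is correct, wherever the corruptions occur.

\begin{thebibliography}{99}
\small
\bibitem{AH00} S.~Alstrup and J.~Holm. Improved algorithms for finding level ancestors in dynamic trees. ICALP 2000.
\bibitem{ABGNV26} A.~Anshu, N.~P. Breuckmann, L.~Golowich, Q.~T. Nguyen, and U.~Vazirani. Classical adversarial fault-tolerance and PCPs. FOCS 2026. arXiv:2608.16860.
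\bibitem{BF90} D.~Beaver and J.~Feigenbaum. Hiding instances in multioracle queries. STACS 1990.
\bibitem{BS06} E.~Ben-Sasson and M.~Sudan. Robust locally testable codes and products of codes. \emph{Random Struct. Algorithms}, 2006.
\bibitem{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1980.
\bibitem{BGKM22} V.~Bhargava, S.~Ghosh, M.~Kumar, and C.~K. Mohapatra. Fast, algebraic multivariate multipoint evaluation in small characteristic and applications. STOC 2022.
\bibitem{BM91} R.~S. Boyer and J~S. Moore. MJRTY: A fast majority vote algorithm. In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}, 1991.
\bibitem{B07} G.~S. Brodal, R.~Fagerberg, I.~Finocchi, F.~Grandoni, G.~F. Italiano, A.~G. J{\o}rgensen, G.~Moruz, and T.~M{\o}lhave. Optimal resilient dynamic dictionaries. ESA 2007.
\bibitem{CG21} I.~\c{C}apuni and P.~G\'acs. A reliable Turing machine. arXiv:2112.02152.
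\bibitem{CKO14} N.~Chandran, B.~Kanukurthi, and R.~Ostrovsky. Locally updatable and locally decodable codes. TCC 2014.
\bibitem{CGI94} B.~S. Chlebus, A.~Gambin, and P.~Indyk. PRAM computations resilient to memory faults. ESA 1994.
\bibitem{CGP03} B.~S. Chlebus, L.~Gasieniec, and A.~Pelc. Deterministic computations on a PRAM with static processor and memory faults. \emph{Fundam. Inform.}, 2003.
\bibitem{CDK11} P.~Christiano, E.~D. Demaine, and S.~Kishore. Lossless fault-tolerant data structures with additive overhead. WADS 2011.
\bibitem{CH05} R.~Cole and R.~Hariharan. Dynamic LCA queries on trees. \emph{SIAM J. Comput.}, 2005.
\bibitem{CXY} R.~Cramer, C.~Xing, and C.~Yuan. Efficient multi-point local decoding of Reed--Muller codes via interleaved codex. arXiv:1604.01925.
\bibitem{DS} L.~De~Stefani and F.~Silvestri. Exploiting non-constant safe memory in resilient algorithms and data structures. arXiv:1305.3828.
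\bibitem{Dvir09} Z.~Dvir. On the size of Kakeya sets in finite fields. \emph{J. Amer. Math. Soc.}, 2009.
\bibitem{DKSS13} Z.~Dvir, S.~Kopparty, S.~Saraf, and M.~Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. \emph{SIAM J. Comput.}, 2013.
\bibitem{EOT10} J.~S. Ellenberg, R.~Oberlin, and T.~Tao. The Kakeya set and maximal conjectures for algebraic varieties over finite fields. \emph{Mathematika}, 2010.
\bibitem{FGI09} I.~Finocchi, F.~Grandoni, and G.~F. Italiano. Optimal resilient sorting and searching in the presence of memory faults. \emph{Theor. Comput. Sci.}, 2009.
\bibitem{FI04} I.~Finocchi and G.~F. Italiano. Sorting and searching in the presence of memory faults (without redundancy). STOC 2004.
\bibitem{Gacs86} P.~G\'acs. Reliable computation with cellular automata. \emph{J. Comput. Syst. Sci.}, 1986.
\bibitem{GLZ21} L.~Gual\`a, S.~Leucci, and I.~Ziccardi. Resilient level ancestor, bottleneck, and lowest common ancestor queries in dynamic trees. arXiv:2109.09588, 2021.
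\bibitem{JMM07} A.~G. J{\o}rgensen, G.~Moruz, and T.~M{\o}lhave. Priority queues resilient to memory faults. WADS 2007.
\bibitem{Kop15} S.~Kopparty. Some remarks on multiplicity codes. arXiv:1505.07547.
\bibitem{KSY14} S.~Kopparty, S.~Saraf, and S.~Yekhanin. High-rate codes with sublinear-time decoding. \emph{J. ACM}, 2014.
\bibitem{NS81} D.~Nassimi and S.~Sahni. Data broadcasting in SIMD computers. \emph{IEEE Trans. Comput.}, 1981.
\bibitem{OvL81} M.~H. Overmars and J.~van Leeuwen. Worst-case optimal insertion and deletion methods for decomposable searching problems. \emph{Inf. Process. Lett.}, 1981.
\bibitem{Sch96} L.~J. Schulman. Coding for interactive communication. \emph{IEEE Trans. Inf. Theory}, 1996.
\bibitem{Spi96} D.~A. Spielman. Highly fault-tolerant parallel computation. FOCS 1996.
\bibitem{Vid15} M.~Viderman. A combination of testability and decodability by tensor products. \emph{Random Struct. Algorithms}, 2015.
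\bibitem{dW} R.~de~Wolf. Error-correcting data structures. arXiv:0802.1471.
\end{thebibliography}

\end{document}
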